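\documentclass[11pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Size of data for singularly perturbed nonlinear Schr\"odinger systems:
a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\textbf{Abstract.}
We give a short proof of the two existence theorems of Baldi and Haus
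for a nonlinear Schr\"odinger system with concentrating or oscillating data.
Both follow from a single statement, which we prove with one $L^2$ energy estimate
and Duhamel's formula. No Nash-Moser theorem and no paradifferential calculus are used.
The proof asks for less regularity of the data, gives uniqueness,
and removes the loss of one derivative between datum and solution in the second theorem.

\emph{MSC2020:} 35B25, 35Q55, 35G55.
\end{small}

\begin{scriptsize}
\tableofcontents
\end{scriptsize}

\section{Introduction}

How large can a datum of wavelength $\e$ be,
if the solution of a Schr\"odinger system with derivative nonlinearity
is to exist for a time independent of $\e$?
For the systems considered here, M\'etivier and Rauch \cite{MR} proved local wellposedness,
with a lifespan depending on a Sobolev norm of the datum.
Texier and Zumbrun \cite{TZ} obtained a uniform lifespan for families of data
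whose Sobolev norms diverge as $\e \to 0$.
Larger data were then reached by Ekeland and S\'er\'e \cite{ES},
and still larger ones by Baldi and Haus \cite{BH}.
These three papers use the problem as a test for implicit function theorems
with loss of derivatives.
The proof in \cite{BH} constructs a tame inverse of the linearized operator
in two families of norms, estimates the second derivative,
treats the free flow as an additional unknown,
and applies the Nash-Moser-H\"ormander theorem of \cite{BH17}.

We show that the results of \cite{BH} on this system
(Theorems \ref{thm:A} and \ref{thm:B} below) can be proved directly.
Both are cases of Theorem \ref{thm:main}, whose only smallness assumption
is on a product of two norms of the datum.
Section \ref{sec:informal} explains where this product comes from.
Sections \ref{sec:setting} and \ref{sec:linear} contain the notation and the energy estimate,
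Section \ref{sec:main} proves Theorem \ref{thm:main},
and Section \ref{sec:AB} deduces the theorems of \cite{BH}.
Beyond elementary analysis, we quote only the classical Moser inequalities
for products and compositions, stated in the Appendix, which \cite{BH} also takes as known.

The closest earlier argument is that of \cite{MR}.
The cancellation behind our energy estimate, and its use through a symmetrizer,
are due to M\'etivier and Rauch, and our proof of continuity in time
follows their Proposition 4.2.
At the regularity considered here, their paradifferential symmetrizer
can be replaced by an explicit operator to which the Leibniz rule applies.
The semiclassical norms and the comparison with the free flow,
which is smaller in $L^\infty$ than the Sobolev embedding suggests, come from \cite{TZ};
we bound the free flow through the $L^1$ norm of its Fourier transform,
as in \cite[Lemma 7.2]{BH}.
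Solutions are constructed by Friedrichs' method of frequency truncation.
See also \cite{HITW} for modified energies as a substitute for normal forms,
and \cite{IT} for the general observation that Nash-Moser schemes
can often be avoided in quasilinear evolution problems.
What we add is the condition \eqref{small}
and the continuity argument that closes under it.

\section{The smallness condition: an informal explanation}
\label{sec:informal}

This section is motivation only, and is not used in the proofs.
After a dilation in $x$, the system has the form
\[
\pa_t u + i \e^{-2} \Omega \Delta u = \e^{-1} B(u) \pa_x u,
\qquad B(u) = O(|u|^p),
\]
with $\Omega$ a real diagonal matrix.
Let $r$ be a high Sobolev norm of the datum,
and let $\rho \lesssim r$ be the amplitude of its free flow.
As long as $u$ has these two sizes, the coefficient $\e^{-1} B(u)$
has Sobolev norm of order
\[
\delta = \e^{-1} \rho^{p-1} r.
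\]
If $\delta$ is small, an energy estimate keeps the Sobolev norm of $u$ of order $r$.
The right-hand side, measured with one derivative less,
is then of order $\e^{-1} \rho^p r = \delta \rho$.
Hence $u$ stays within $O(\delta \rho)$ of the free flow,
and its amplitude remains of order $\rho$.
The derivative lost in this comparison does no harm,
since the comparison is needed only to control low norms.

\section{The singular perturbation problem}
\label{sec:results}

Fix $T > 0$ and integers $d, N, p \geq 1$.
The unknown $v : [0,T] \times \R^d \to \C^N$ solves
\begin{equation} \label{system}
\pa_t v_j + i \lm_j \Delta v_j
= \sum_{k=1}^N \sum_{\ell=1}^d
\big( b_{\ell jk}(v) \pa_\ell v_k + c_{\ell jk}(v) \pa_\ell \overline{v_k} \big),
\quad j = 1, \ldots, N,
\qquad v(0) = v_0,
\end{equation}
where $\pa_\ell = \pa_{x_\ell}$.
The coefficients are complex-valued $C^\infty$ functions on $\C^N = \R^{2N}$,
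of order $O(|v|^p)$ at the origin.
The transparency conditions of \cite{MR} are in force throughout.

\begin{assumption} \label{ass}
The numbers $\lm_j$ are real and distinct, the functions $b_{\ell jj}$ are real-valued,
and $c_{\ell jk} = c_{\ell kj}$ whenever $\lm_j + \lm_k = 0$.
\end{assumption}

The \emph{free flow} $y$ is the solution of
$\pa_t y_j + i \lm_j \Delta y_j = 0$, $y(0) = v_0$.
With $\la \xi \ra := (1 + |\xi|^2)^{1/2}$ and $0 < \e \leq 1$, set
\[
\| f \|_{H^s_\e} := \| \la \e \xi \ra^s \hat f \|_{L^2},
\qquad
\| f \|_{A_\e} := \| \la \e \xi \ra^2 \hat f \|_{L^1}.
\]
On $X^s := C([0,T], H^s(\R^d)) \cap C^1([0,T], H^{s-2}(\R^d))$ we use the norm
\[
\| v \|_{X^s_\e} := \sup_{t \in [0,T]} \| v(t) \|_{H^s_\e}
+ \e^2 \sup_{t \in [0,T]} \| \pa_t v(t) \|_{H^{s-2}_\e}.
\]
The special data of \cite{TZ,ES,BH}, each with its exponent $\sigma_a$, are
\begin{equation} \label{data}
\begin{aligned}
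v_0(x) & = \e^\sigma a_0(x/\e), & \sigma_a & := d/2 && \text{(concentrating)}, \\
v_0(x) & = \e^\sigma a_0(x) e^{i x \cdot \xi_0/\e}, \qquad & \sigma_a & := 0 && \text{(oscillating)},
\end{aligned}
\end{equation}
with $\xi_0 \in \R^d$ fixed.
In the statements below, constants may depend on $T, d, p, s_1$, on the system,
and, for oscillating data, on $\xi_0$; those written $C_s$ also depend on $s$.
The theorems of Baldi and Haus read as follows.

\begin{theorem}[Theorem 3.4 in \cite{BH}] \label{thm:A}
Let $s_1 > d/2 + 4$ and $q := 1/p + d/2$.

(i) \emph{(Existence)} There are $C, C' > 0$ and $\e_0 \in (0,1]$ such that,
if $0 < \e \leq \e_0$ and $\| v_0 \|_{H^{s_1}_\e} \leq C \e^q$,
then \eqref{system} has a solution $v \in X^{s_1}$ with
$\| v \|_{X^{s_1}_\e} \leq C' \| v_0 \|_{H^{s_1}_\e}$.

(ii) \emph{(Higher regularity)} If also $v_0 \in H^s$, $s > s_1$,
then $\| v \|_{X^s_\e} \leq C_s \| v_0 \|_{H^s_\e}$.

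(iii) \emph{(Special data)} If $\sigma > q - \sigma_a$,
the data \eqref{data} with $\| a_0 \|_{H^{s_1}} \leq 1$
satisfy the hypothesis of (i) for all small $\e$.
\end{theorem}

\begin{theorem}[Theorem 3.5 in \cite{BH}] \label{thm:B}
Let $p \geq 2$, $s_1 > \max \{ d+4, 6 \}$, and
\[
\gamma := p \sigma - (1 + d/2 - \sigma_a) > 0.
\]

(i) \emph{(Existence)} There are $C > 0$ and $\e_0 \in (0,1]$, depending also on $\gamma$,
such that, if $0 < \e \leq \e_0$ and $\| a_0 \|_{H^{s_1}} \leq 1$,
then \eqref{system} with data \eqref{data} has a solution $v \in X^{s_1-1}$ with
\[
\| v - y \|_{X^{s_1-1}_\e} \leq C \e^{\sigma + d/2} \| a_0 \|_{H^{s_1}}.
\]

(ii) \emph{(Higher regularity)} If also $a_0 \in H^s$, $s > s_1$,
then $\| v - y \|_{X^{s-1}_\e} \leq C_s \e^{\sigma + d/2} \| a_0 \|_{H^s}$.
\end{theorem}

We obtain both from the next result.

\begin{theorem} \label{thm:main}
Let $s_1 > d/2 + 3$.

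(i) \emph{(Existence and uniqueness)} There is $c_* > 0$ such that,
if $0 < \e \leq 1$ and $v_0 \in H^{s_1}$ satisfies
\begin{equation} \label{small}
\| v_0 \|_{A_\e}^{p-1} \| v_0 \|_{H^{s_1}_\e} \leq c_* \, \e^{1 + d/2},
\end{equation}
then \eqref{system} has a unique solution $v \in X^{s_1}$.

(ii) \emph{(Regularity and estimates)} For every $s \geq s_1$ such that $v_0 \in H^s$,
this solution belongs to $X^s$, and
\begin{equation} \label{bounds}
\| v \|_{X^s_\e} \leq C_s \| v_0 \|_{H^s_\e},
\qquad
\| v - y \|_{X^{s-1}_\e} \leq C_s \, \e^{-1} \| v_0 \|_{A_\e}^p \| v_0 \|_{H^s_\e}.
\end{equation}
\end{theorem}

\begin{remark}[\emph{Comparison with \cite{BH}}]
Section \ref{sec:AB} proves Theorems \ref{thm:A} and \ref{thm:B}
for all $p \geq 1$ and $s_1 > d/2 + 3$, with the same thresholds for $\sigma$.
In Theorem \ref{thm:A} one can take $\e_0 = 1$.
In Theorem \ref{thm:B} the solution is as regular as its datum,
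and the bounds for $v - y$ gain a factor $\e^\gamma$.
\end{remark}

\section{Functional setting}
\label{sec:setting}

From now on $s_1 > d/2 + 3$.
We write $\lesssim$ for inequalities up to a constant of the kind described above,
and $\lesssim_s$ if the constant also depends on $s$.
Let $\Lm := (1 - \Delta)^{1/2}$, let $\la \cdot, \cdot \ra$ be the scalar product of $L^2$,
and let $\| \cdot \|_s$, $\| \cdot \|_A$ be the norms of $H^s_\e$, $A_\e$ for $\e = 1$.
Fourier inversion and the Cauchy-Schwarz inequality give
\begin{equation} \label{emb}
\| f \|_{W^{2,\infty}} \lesssim \| f \|_A \lesssim \| f \|_{s_1-1},
\end{equation}
and a change of variable gives
\begin{equation} \label{scaling}
\| f(\e \, \cdot) \|_s = \e^{-d/2} \| f \|_{H^s_\e},
\qquad
\| f(\e \, \cdot) \|_A = \| f \|_{A_\e}.
\end{equation}
We denote by $\Pi_n$ the orthogonal projection onto the frequencies $|\xi| \leq n$,
with $\Pi_\infty := I$.

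The new unknown $u(t,x) := (v, \overline v)(t, \e x)$ takes values in
the real vector space $V := \{ (z, \overline z) : z \in \C^N \}$.
In terms of $u$, problem \eqref{system} is
\begin{equation} \label{eq}
S u = \e^{-1} B(u,\pa) u, \qquad u(0) = u_0 := (v_0, \overline{v_0})(\e \, \cdot),
\end{equation}
where
\begin{gather*}
S := \pa_t + i \e^{-2} \Omega \Delta, \qquad
\Omega = \mathrm{diag}(\omega_1, \ldots, \omega_{2N})
:= \mathrm{diag}(\lm_1, \ldots, \lm_N, -\lm_1, \ldots, -\lm_N),
\\
B(u,\pa) := \sum_{\ell=1}^d B_\ell(u) \pa_\ell, \qquad
B_\ell := \begin{pmatrix} (b_{\ell jk}) & (c_{\ell jk}) \\
(\overline{c_{\ell jk}}) & (\overline{b_{\ell jk}}) \end{pmatrix}.
\end{gather*}
The following standard bounds are proved in the Appendix.

\begin{lemma} \label{lemma:tame}
Let $s \geq s_1 - 1$ and $u \in H^s(\R^d, V)$, with $\| u \|_{L^\infty} \leq 1$. Then
\begin{align}
\| B(u,\pa) u \|_{s-1} & \lesssim_s \| u \|_{W^{1,\infty}}^p \| u \|_s,
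\label{prod} \\
\| [\Lm^s, B(u,\pa)] u \|_0 & \lesssim_s \| u \|_{L^\infty}^{p-1} \| u \|_{s_1-1} \| u \|_s.
\label{comm}
\end{align}
\end{lemma}

\section{Analysis of the linear problem}
\label{sec:linear}

We prove an $L^2$ estimate, uniform in $\e$, for the operator
\[
L_u := S - \e^{-1} B(u,\pa).
\]
Let $0 < \tau \leq T$, and let $\kappa \in (0,1]$ be a small constant, fixed below.
We call a $V$-valued function
$u \in C([0,\tau], W^{2,\infty}) \cap C^1([0,\tau], L^\infty)$ \emph{admissible} if
\[
\big( \| u(t) \|_{W^{2,\infty}} + \e^2 \| \pa_t u(t) \|_{L^\infty} \big)^p \leq \kappa \e
\qquad \text{for all } t \in [0,\tau].
\]

\textbf{The modified energy.}
By Assumption \ref{ass}, the entry $(j,k)$ of $B_\ell - B_\ell^*$
vanishes whenever $\omega_j = \omega_k$.
Indeed, up to conjugation, these entries are $b_{\ell jj} - \overline{b_{\ell jj}}$,
and $c_{\ell jk} - c_{\ell kj}$ with $\lm_j + \lm_k = 0$.
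Dividing each of the other entries by $i(\omega_j - \omega_k)$,
we get smooth matrices $K_\ell = O(|u|^p)$ such that
\begin{equation} \label{homological}
i [\Omega, K_\ell] = B_\ell - B_\ell^*.
\end{equation}
Let $u$ be admissible, and write $B_\ell, K_\ell$ for $B_\ell(u), K_\ell(u)$.
If $F$ is any of these matrices, the chain rule
and the identity $[\Delta, F] = 2 \nabla F \cdot \nabla + (\Delta F)$ give
\begin{equation} \label{F}
\| F \|_{W^{2,\infty}} + \e^2 \| \pa_t F \|_{L^\infty} \lesssim \kappa \e,
\qquad
\| [\Delta, F] h \|_0 \lesssim \e \| h \|_1.
\end{equation}
Hence the operator
\[
M := \e \sum_{\ell} K_\ell \, \pa_\ell \Lm^{-2}
\]
satisfies
\begin{equation} \label{M}
\| M h \|_1 \lesssim \kappa \| h \|_0, \qquad
\| M h \|_0 \lesssim \kappa \| h \|_{-1}, \qquad
\| (\pa_t M) h \|_0 \lesssim \kappa \| h \|_0.
\end{equation}
The constants do not depend on $\kappa$.
We fix $\kappa$, independent of $\e$, so that $\| M h \|_0 \leq \frac12 \| h \|_0$. Then
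\[
E(w) := \| w \|_0^2 + \Re \la M w, w \ra
\]
lies between $\frac12 \| w \|_0^2$ and $\frac32 \| w \|_0^2$.

\medskip

\textbf{The cancellation.}
From $[\Omega \Delta, K_\ell] = [\Omega, K_\ell] \Delta + \Omega [\Delta, K_\ell]$,
$\Delta \Lm^{-2} = \Lm^{-2} - I$ and \eqref{homological}, we find
\begin{equation} \label{SM}
[S, M] = - \e^{-1} \sum_\ell (B_\ell - B_\ell^*) \pa_\ell + R,
\end{equation}
where
\[
R := \pa_t M + \e^{-1} \sum_\ell
\big( B_\ell - B_\ell^* + i \Omega [\Delta, K_\ell] \big) \pa_\ell \Lm^{-2}.
\]
By \eqref{F} and \eqref{M}, $\| R h \|_0 \lesssim \| h \|_0$.

\begin{lemma}[Energy estimate] \label{lemma:energy}
Let $u$ be admissible on $[0,\tau]$, and let $1 \leq n \leq \infty$.
Let $w : [0,\tau] \to L^2(\R^d, \C^{2N})$ be Lipschitz, bounded in $H^2$,
and such that $\Pi_n w = w$. Then, uniformly in $\e, n, \tau$ and $u$,
\[
\| w(t) \|_0 \lesssim \| w(0) \|_0 + \int_0^t \| \Pi_n L_u w \|_0 \, dt',
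\qquad 0 \leq t \leq \tau.
\]
\end{lemma}

\begin{proof}
Let $f := \Pi_n L_u w$, so that $S w = \e^{-1} \Pi_n B(u,\pa) w + f$.
Writing $B_\ell \pa_\ell w = \pa_\ell (B_\ell w) - (\pa_\ell B_\ell) w$
and using \eqref{F}, we get
\begin{equation} \label{Sw}
\| S w \|_{-1} \lesssim \| w \|_0 + \| f \|_0.
\end{equation}
The operator $i \Omega \Delta$ is skew-adjoint, and $\Pi_n w = w$.
Thus, integrating by parts in the first line, for almost every $t$ we have
\begin{align*}
\frac{d}{dt} \| w \|_0^2
& = 2 \Re \la S w, w \ra
= \e^{-1} \sum_\ell \Re \big\la (B_\ell - B_\ell^*) \pa_\ell w - (\pa_\ell B_\ell^*) w, w \big\ra
+ 2 \Re \la f, w \ra,
\\
\frac{d}{dt} \la M w, w \ra
& = \la [S,M] w, w \ra + \la M S w, w \ra + \la M w, S w \ra.
\end{align*}
Add the real part of the second line to the first.
By \eqref{SM}, the terms containing $(B_\ell - B_\ell^*) \pa_\ell w$ cancel.
By \eqref{M}, the last two terms of the second line are $O(\| S w \|_{-1} \| w \|_0)$.
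Hence \eqref{F}, \eqref{Sw} and the bound for $R$ give
\[
\frac{d}{dt} E(w) \lesssim E(w) + \| f \|_0 \, E(w)^{1/2},
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $v_0 \in H^s$, $s \geq s_1$, satisfy \eqref{small}, and put
\[
\rho := \| u_0 \|_A, \qquad \delta := \e^{-1} \rho^{p-1} \| u_0 \|_{s_1}.
\]
By \eqref{scaling}, $\delta \lesssim c_*$,
so we may take $\delta$ as small as we need, provided the choice does not depend on $s$.
By \eqref{emb},
\begin{equation} \label{rho}
\rho \lesssim \| u_0 \|_{s_1}, \qquad \rho^p \lesssim \delta \e.
\end{equation}
Let $Y(t,x) := (y, \overline y)(t, \e x)$, so that $S Y = 0$ and $Y(0) = u_0$.
Since $\Omega$ is real and diagonal, $|\hat Y(t,\xi)| = |\hat u_0(\xi)|$.

\medskip

\textbf{Uniform bounds for the truncated problem.}
For each integer $n \geq 1$, consider
\begin{equation} \label{trunc}
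S u_n = \e^{-1} \Pi_n B(u_n,\pa) u_n, \qquad u_n(0) = \Pi_n u_0.
\end{equation}
On $\Pi_n L^2(\R^d, V)$ all Sobolev norms are equivalent and control the $L^\infty$ norm.
So \eqref{trunc} is an ordinary differential equation in this space,
with a vector field that is Lipschitz on bounded sets,
and its solution exists as long as it stays bounded.
If $u_0 = 0$, then $u_n = 0$ and the bounds below are trivial.
Otherwise $\rho > 0$. Suppose that
\begin{equation} \label{boot}
\| u_n - \Pi_n Y \|_{s_1-1} \leq \rho \qquad \text{on } [0,\tau],
\end{equation}
for some $\tau \in (0,T]$. We show that the same bound holds with $\rho/2$.

By \eqref{boot}, \eqref{emb} and \eqref{rho},
\begin{equation} \label{low}
\| u_n \|_{W^{2,\infty}} \lesssim \rho, \qquad
\| u_n \|_{s_1-1} \lesssim \| u_0 \|_{s_1}.
\end{equation}
In particular $\| u_n \|_{L^\infty} \leq 1$ for $\delta$ small.
Equation \eqref{trunc}, the embedding $H^{s_1-2} \subset L^\infty$
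and \eqref{prod} at the index $s_1 - 1$ yield
\[
\e^2 \| \pa_t u_n \|_{L^\infty}
\lesssim \| u_n \|_{W^{2,\infty}} + \| B(u_n,\pa) u_n \|_{s_1-2}
\lesssim \rho + \rho^p \| u_0 \|_{s_1}
= (1 + \e \delta) \rho.
\]
Since $\rho^p \lesssim \delta \e$, it follows that $u_n$ is admissible on $[0,\tau]$
for $\delta$ small.
By \eqref{trunc}, \eqref{comm} and \eqref{low},
\[
\| \Pi_n L_{u_n} \Lm^s u_n \|_0
= \e^{-1} \| \Pi_n [\Lm^s, B(u_n,\pa)] u_n \|_0
\lesssim_s \delta \| u_n \|_s.
\]
Lemma \ref{lemma:energy} with $w = \Lm^s u_n$ and Gronwall's lemma therefore give
\begin{equation} \label{high}
\| u_n \|_s \lesssim_s \| u_0 \|_s
\end{equation}
on $[0,\tau]$. Now we bound $S u_n$ by \eqref{prod},
and apply Duhamel's formula to $u_n - \Pi_n Y$, which vanishes at $t=0$.
As the free flow preserves Sobolev norms, we obtain
\begin{equation} \label{duhamel}
\| S u_n \|_{s-1} + \| u_n - \Pi_n Y \|_{s-1} \lesssim_s \e^{-1} \rho^p \| u_0 \|_s
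\end{equation}
on $[0,\tau]$. For $s = s_1$ the right-hand side equals $\delta \rho$.
So, for $\delta$ small, \eqref{boot} holds with $\rho/2$. This fixes $c_*$.

The left-hand side of \eqref{boot} is continuous in $t$ and vanishes at $t = 0$,
so it never reaches $\rho$.
Hence $u_n$ exists, is admissible, and satisfies \eqref{high} and \eqref{duhamel}
on all of $[0,T]$.

\medskip

\textbf{Convergence and uniqueness.}
Let $u, u' \in X^{s_1}$ be $V$-valued, with $u$ admissible. Then
\[
L_u (u - u') = L_u u - L_{u'} u' + \e^{-1} \big( B(u,\pa) - B(u',\pa) \big) u'.
\]
The last term is $O(\| u - u' \|_0)$ in $L^2$.
By Lemma \ref{lemma:energy} with $n = \infty$ and Gronwall's lemma,
\begin{equation} \label{stab}
\sup_t \| u - u' \|_0
\leq C \Big( \| u(0) - u'(0) \|_0 + \sup_t \| L_u u - L_{u'} u' \|_0 \Big),
\end{equation}
where $C$ may now depend on $\e$ and on a bound for $\sup_t \| u' \|_{W^{1,\infty}}$.

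Keep $\e$ and $u_0$ fixed. Since $B(u_n,\pa) u_n$ is bounded in $H^1$,
\[
L_{u_n} u_n = \e^{-1} (\Pi_n - I) B(u_n,\pa) u_n \to 0 \quad \text{in } C([0,T], L^2).
\]
By \eqref{stab}, $u_n$ converges to some $u$ in $C([0,T], L^2)$,
and hence in $C([0,T], H^{s-1})$ by \eqref{high} and interpolation.
Therefore $S u_n \to \e^{-1} B(u,\pa) u$ in $C([0,T], L^2)$,
and hence in $C([0,T], H^{s-2})$ by \eqref{duhamel} and interpolation.
It follows that $u_n \to u$ in $X^{s-1}$ and that $u$ solves \eqref{eq}.
As $s - 3 > d/2$, the limit $u$ is admissible.

By weak lower semicontinuity, \eqref{high} and \eqref{duhamel} hold for every $t$
with $u, Y$ in place of $u_n, \Pi_n Y$.
Using $\e^2 \pa_t = \e^2 S - i \Omega \Delta$ for the time derivatives,
we get, for every $t \in [0,T]$,
\begin{equation} \label{final}
\begin{aligned}
\| u \|_s + \e^2 \| \pa_t u \|_{s-2} & \lesssim_s \| u_0 \|_s, \\
\| u - Y \|_{s-1} + \e^2 \| \pa_t (u - Y) \|_{s-3} & \lesssim_s \e^{-1} \rho^p \| u_0 \|_s,
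\end{aligned}
\end{equation}
with constants independent of $\e$ and $u_0$.
By \eqref{scaling}, these are the bounds \eqref{bounds}.
It remains to check that $u \in X^s$;
uniqueness in $X^{s_1}$ then follows from \eqref{stab}.

\medskip

\textbf{Continuity in time.}
Let $w := \Lm^s u$ and $f := L_u w = \e^{-1} [\Lm^s, B(u,\pa)] u$.
Both are bounded in $L^2$ on $[0,T]$, by \eqref{final} and \eqref{comm}.
For $0 < \mu \leq 1$ let $J_\mu := (I - \mu \Delta)^{-1}$.
By \eqref{final}, $J_\mu w$ is bounded in $H^2$ and Lipschitz with values in $L^2$.
The identity $[J_\mu, F] = \mu J_\mu [\Delta, F] J_\mu$ and \eqref{F} give
\[
\| L_u J_\mu w - J_\mu f \|_0
= \e^{-1} \Big\| \sum_\ell [J_\mu, B_\ell(u)] \pa_\ell w \Big\|_0
\lesssim \| \mu \Lm^2 J_\mu w \|_0.
\]
The symbols of $\mu \Lm^2 J_\mu$ and $I - J_\mu$ are bounded by $1$
and tend to $0$ pointwise as $\mu \to 0$.
By dominated convergence, $L_u J_\mu w \to f$ in $L^1([0,T], L^2)$,
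and $J_\mu w(t) \to w(t)$ in $L^2$ for every $t$.
Lemma \ref{lemma:energy}, applied to $J_\mu w - J_{\mu'} w$ with $n = \infty$,
shows that the latter convergence is uniform in $t$.
Thus $u \in C([0,T], H^s)$.
Since $S u \in C([0,T], H^{s-2})$, we conclude that $u \in X^s$.
\qed

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:AB}

In both theorems $s_1 > d/2 + 3$, so Theorem \ref{thm:main} is available.

The Fourier transforms of the data \eqref{data} are
$\e^{\sigma + d} \hat a_0(\e \xi)$ and $\e^\sigma \hat a_0(\xi - \xi_0/\e)$.
We change variable, and in the oscillating case we use
$\la \e \eta + \xi_0 \ra \leq (1 + |\xi_0|) \la \eta \ra$.
Together with \eqref{emb}, this gives
\begin{equation} \label{special}
\| v_0 \|_{H^s_\e} \lesssim_s \e^{\sigma + \sigma_a} \| a_0 \|_s,
\qquad
\| v_0 \|_{A_\e} \lesssim \e^\sigma \| a_0 \|_A \lesssim \e^\sigma \| a_0 \|_{s_1}.
\end{equation}

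\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $v_0$ be any datum with $\| v_0 \|_{H^{s_1}_\e} \leq C \e^q$.
By \eqref{emb} and \eqref{scaling}, $\| v_0 \|_{A_\e} \lesssim C \e^{1/p}$, so
\[
\| v_0 \|_{A_\e}^{p-1} \| v_0 \|_{H^{s_1}_\e} \lesssim C^p \e^{1 + d/2}.
\]
For $C$ small, \eqref{small} holds for all $\e \in (0,1]$,
and Theorem \ref{thm:main} gives (i) and (ii).
Part (iii) follows from the first bound in \eqref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\| a_0 \|_{s_1} \leq 1$. By \eqref{special},
\[
\| v_0 \|_{A_\e}^{p-1} \| v_0 \|_{H^{s_1}_\e}
\lesssim \e^{p \sigma + \sigma_a} = \e^\gamma \, \e^{1 + d/2}.
\]
Since $\gamma > 0$, condition \eqref{small} holds for $\e \leq \e_0$,
with $\e_0$ depending on $\gamma$.
If $a_0 \in H^s$, $s \geq s_1$, the solution given by Theorem \ref{thm:main} lies in $X^s$,
and \eqref{bounds} and \eqref{special} yield
\[
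\| v - y \|_{X^{s-1}_\e}
\lesssim_s \e^{-1 + p \sigma + \sigma + \sigma_a} \| a_0 \|_s
= \e^\gamma \, \e^{\sigma + d/2} \| a_0 \|_s.
\]
This proves (i) and (ii).
\end{proof}

\section{Appendix. Product and commutator estimates}

We use the Moser inequalities in the following form (see \cite[Lemmas A.8 and A.9]{Tao}).
For $s \geq 0$ and $f, g \in H^s(\R^d) \cap L^\infty(\R^d)$,
\begin{equation} \label{moser1}
\| f g \|_s \lesssim_s \| f \|_{L^\infty} \| g \|_s + \| f \|_s \| g \|_{L^\infty}.
\end{equation}
If $G \in C^\infty(\R^m)$, $G(0) = 0$,
and $f \in H^s(\R^d, \R^m)$ satisfies $\| f \|_{L^\infty} \leq 1$, then
\begin{equation} \label{moser2}
\| G(f) \|_s \leq C_{s,G} \| f \|_s.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:tame}]
By Taylor's formula, in real coordinates $z$ on $V$,
each entry of $B_\ell$ has the form $\sum_{|\alpha| = p-1} z^\alpha G_\alpha(z)$,
with $G_\alpha$ smooth and $G_\alpha(0) = 0$.
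Hence, by \eqref{moser1} and \eqref{moser2},
\begin{equation} \label{Bu}
\| B_\ell(u) \|_{L^\infty} \lesssim \| u \|_{L^\infty}^p,
\qquad
\| B_\ell(u) \|_s \lesssim_s \| u \|_{L^\infty}^{p-1} \| u \|_s.
\end{equation}
Applying \eqref{moser1} at the index $s-1$ to $B_\ell(u) \pa_\ell u$ gives \eqref{prod}.

For the commutator we use the usual Fourier argument (compare \cite[Appendix B]{BH}).
Since $s \geq 1$, the mean value theorem gives
\[
\big| \la \xi + \eta \ra^s - \la \eta \ra^s \big| \, |\eta|
\lesssim_s |\xi| \big( \la \xi \ra^{s-1} + \la \eta \ra^{s-1} \big) |\eta|
\leq \la \xi \ra^s \la \eta \ra + \la \xi \ra \la \eta \ra^s.
\]
Up to a constant, the left-hand side is the modulus of the factor multiplying
$\hat f(\xi) \hat g(\eta)$ in the Fourier transform of $[\Lm^s, f] \pa_\ell g$ at $\xi + \eta$.
By Young's convolution inequality and \eqref{emb},
\[
\| [\Lm^s, f] \pa_\ell g \|_0
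\lesssim_s \| f \|_s \| g \|_A + \| f \|_A \| g \|_s
\lesssim \| f \|_s \| g \|_{s_1-1} + \| f \|_{s_1-1} \| g \|_s.
\]
Take $f = B_\ell(u)$ and $g = u$, and use \eqref{Bu} at the indices $s$ and $s_1 - 1$.
This gives \eqref{comm}.
\end{proof}

\end{document}
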